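\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fii}{\mathfrak{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Ft}{F_{\mathrm{tr}}}
\newcommand{\Gt}{G_{\mathrm{tr}}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\hto}{\rightsquigarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
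\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Factorizations and traces in bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ponto and Shulman showed that traces in bicategories with shadows are
  compatible with lax functors, and also with transformations between lax
  functors.  We give one short equational argument for both facts.  A 2-cell
  can be factored so that its trace consists of a 2-cell, a cyclic rotation,
  and another 2-cell, and each theorem then says that a natural map commutes
  with these three arrows.  The proof needs neither string diagrams nor traces
  for composite dual pairs, and it shows that one of the original hypotheses
  is redundant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our aim is to give a short proof of the \emph{functoriality} and
\emph{2-functoriality} of traces in bicategories.  The idea can already be seen
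in linear algebra.  If an endomorphism of a finite-dimensional vector space is
written as $f(m)=\sum_j m_j\lambda_j(m)$, then its trace is
$\sum_j\lambda_j(m_j)$.  The vectors $m_j$ need not form a basis, so in any
argument about traces we are free to use whichever decomposition is closest to
hand.

Dold and Puppe~\cite{dp} studied traces in symmetric monoidal categories, and
deduced the Lefschetz fixed point theorem from the fact that homology preserves
them.  Noncommutative invariants, such as the Hattori--Stallings
trace~\cite{hattori,stallings} and the Reidemeister trace, call instead for
Ponto's traces in a bicategory with a \emph{shadow}~\cite{ponto}.  Two results
allow such traces to be compared.  Functoriality (\cite[4.5.7]{ponto},
\cite[Proposition~8.3]{ps}) relates the trace of a 2-cell
$f\colon Q\odot M\to M\odot P$ to the trace of its image under a lax functor.
The 2-functoriality theorem of Ponto and Shulman~\cite[Theorem~9.4]{ps} relates
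the traces of its images under two lax functors joined by a transformation
$\al\colon F\to G$.

For symmetric monoidal categories, 2-functoriality reduces to the naturality of
$\al$.  It is remarked in~\cite[\S2]{ps} that this shortcut is lost for
bicategories, and the proof given there, the only one we know of, goes another
way.  It merges two traces into the trace for a composite dual pair, inserts
$\al_M$ and its inverse, moves $\al$ past $f$, cancels the inserted maps by
cyclicity, and splits the trace in two again.  The rules for these steps are
established with string diagrams on a cylinder, which rest in turn on a theorem
about deformations of embedded graphs.

We will recover the argument by naturality.  The analogue of the decomposition
above is a \emph{factorization} of $f$ into 2-cells $u\colon Q\to M\odot Y$ and
$v\colon Y\odot M\to P$.  The trace of the image of $f$ under $F$ is then
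\[
  \sh{F(Q)}\xrightarrow{\sh{F(u)}}\sh{F(M\odot Y)}\longrightarrow
  \sh{F(Y\odot M)}\xrightarrow{\sh{F(v)}}\sh{F(P)},
\]
where $\sh{-}$ is the shadow and the middle arrow is a cyclic rotation.  Any
natural map out of $\sh{F(-)}$ that respects rotation therefore respects traces,
and both theorems are instances of this.  Composite dual pairs never appear, and
the comparison of traces makes no use of the invertibility of $\al_M$.  Of the
rules in~\cite[\S7]{ps} we need only tightening and sliding, which factorizations
let us prove in a few lines from the axioms.  We also find that
$F(M)\odot F(P)\to F(M\odot P)$, assumed invertible in both theorems
of~\cite{ps}, is automatically so.

Factorizations are borrowed from Stolz and Teichner~\cite[\S1]{st}.  For a
monoidal category, with $Q$ and $P$ the unit object, they are the factorizations
that define \emph{thick} morphisms.  Stolz and Teichner show that these compute
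the trace on a dualizable object, observe that monoidal functors preserve them,
and use them to prove cyclicity.  The ``generalized yanking'' rule for traced
monoidal categories~\cite{ahs} is a close relative.  Our contribution is to adapt
this device to shadows and lax functors and to apply it to 2-functoriality.  The
squares we use to describe transformations go back to B\'enabou~\cite{benabou};
for their relation to shadows see~\cite[\S13]{ps:linearity} and~\cite{bpw}.
Shadows have also been studied through coherence theorems~\cite{mp} and a
universal property~\cite{hr}, but we need neither.  Apart from ordinary coherence
for bicategories, the proofs are self-contained.

We fix notation in \S\ref{sec:shadows}.  In \S\ref{sec:trace} we compute traces
from factorizations, and in \S\ref{sec:properties} we deduce tightening and
sliding.  Functoriality is proved in \S\ref{sec:funct}, and the main result,
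Theorem~\ref{thm:2funct}, in \S\ref{sec:2funct}.

\section{Bicategories and shadows}
\label{sec:shadows}

We write 1-cells as $X\colon R\hto S$ and compose them in diagrammatic order.
The composite of $X\colon R\hto S$ and $Y\colon S\hto T$ is $X\odot Y$, which we
shorten to $XY$, and the unit of $R$ is $U_R$.  For 2-cells, $\odot$ is
horizontal composition, $\circ$ is vertical composition, and $1$ stands for
whichever identity the context requires.  Associativity and unit 2-cells are left
out of the notation, as the coherence theorem~\cite{maclane-pare} permits; all
the structure maps below are natural with respect to them.

\begin{defn}[\cite{ponto}]
  A \textbf{shadow} on a bicategory $\sB$, with values in a category $\bT$, is a
  family of functors $\sh{-}\colon\sB(R,R)\to\bT$ together with natural
  isomorphisms $\theta_{X,Y}\colon\sh{XY}\to\sh{YX}$ satisfying
  \begin{equation}\label{eq:shadow}
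    \theta_{Y,ZX}\circ\theta_{X,YZ}=\theta_{XY,Z},
    \qquad \theta_{X,U_R}=\theta_{U_R,X}=\id.
  \end{equation}
\end{defn}

\begin{eg}\label{eg:bimod}
  Rings, bimodules, and bimodule maps form a bicategory under tensor product.
  It has a shadow that divides an $R$-$R$-bimodule by the subgroup generated by
  the elements $rx-xr$.  The map $\theta$ exchanges the two factors of a tensor.
\end{eg}

The 2-cells whose traces we take have the same shape as the components of a
transformation, and it helps to give this shape a name.

\begin{defn}
  Let $A\colon R_0\hto R_1$ and $B\colon S_0\hto S_1$ be 1-cells.  A
  \textbf{square} with sides $(A,B)$ is a 2-cell $x\colon X_0B\to AX_1$, where
  $X_k\colon R_k\hto S_k$.  A \textbf{map of squares} $x\to x'$, for squares
  with the same sides, is a pair of 2-cells $g_k\colon X_k\to X'_k$ such that
  \[
    x'\circ(g_0\odot1)=(1\odot g_1)\circ x.
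  \]
  If $y\colon Y_0C\to BY_1$ has sides $(B,C)$, the \textbf{pasting} of $x$ and
  $y$ is the square
  \[
    x\ast y=(x\odot1)\circ(1\odot y)\colon X_0Y_0C\to AX_1Y_1.
  \]
\end{defn}

Maps of squares compose.  If both components of a map are invertible, then their
inverses form a map in the opposite direction.  We regard $\id_A$ as a square
$U_{R_0}A\to AU_{R_1}$ with sides $(A,A)$.

\section{Duality and trace}
\label{sec:trace}

A \textbf{right dual} of $M\colon R\hto S$ is a 1-cell $M^\vee\colon S\hto R$
with 2-cells $\eta\colon U_R\to MM^\vee$ and $\ep\colon M^\vee M\to U_S$ for
which the triangle identities
\[
  (1\odot\ep)\circ(\eta\odot1)=\id_M,\qquad
  (\ep\odot1)\circ(1\odot\eta)=\id_{M^\vee}
\]
hold.  When one exists, $M$ is \textbf{right dualizable}.

\begin{defn}[\cite{ponto}]
  Let $M$ be right dualizable in a bicategory with a shadow.  The \textbf{trace}
  of $f\colon QM\to MP$ is
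  \[
    \tr(f)=\sh{\ep\odot1}\circ\theta_{MP,M^\vee}\circ
    \sh{(f\odot1)\circ(1\odot\eta)}\colon\sh{Q}\to\sh{P}.
  \]
\end{defn}

We now replace this by a formula in which the dual does not occur.

\begin{defn}
  A \textbf{factorization} of a square $x\colon X_0B\to AX_1$ is a triple
  $(V,u,v)$, with $V$ a 1-cell, $u\colon X_0\to AV$, and $v\colon VB\to X_1$,
  such that $x$ is the composite
  \[
    X_0B\xrightarrow{u\odot1}AVB\xrightarrow{1\odot v}AX_1.
  \]
\end{defn}

\begin{lem}\label{lem:fact}
  Let $M\colon R\hto S$ be right dualizable.
  \begin{enumerate}
  \item Every square $f\colon QM\to AP$ has a factorization.
  \item If $A=M$ and the bicategory has a shadow, then for every factorization
    $(V,u,v)$ of $f$ we have
    \[
      \tr(f)=\sh{v}\circ\theta_{M,V}\circ\sh{u}.
    \]
  \end{enumerate}
\end{lem}

\begin{proof}
  Put $u_0=(f\odot1)\circ(1\odot\eta)\colon Q\to APM^\vee$ and
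  $v_0=1\odot\ep\colon PM^\vee M\to P$.  By interchange and the first triangle
  identity, $(PM^\vee,u_0,v_0)$ is a factorization of $f$.

  Now let $A=M$.  For this factorization the formula in (ii) restates the
  definition of the trace, since \eqref{eq:shadow} and naturality give
  \[
    \sh{\ep\odot1}\circ\theta_{MP,M^\vee}
    =\sh{\ep\odot1}\circ\theta_{P,M^\vee M}\circ\theta_{M,PM^\vee}
    =\sh{v_0}\circ\theta_{M,PM^\vee}.
  \]
  Given any factorization $(V,u,v)$, let
  $w=(v\odot1)\circ(1\odot\eta)\colon V\to PM^\vee$.  Then
  $u_0=(1\odot w)\circ u$ by interchange, and $v_0\circ(w\odot1)=v$ by the same
  triangle identity.  Naturality of $\theta$ in $w$ yields
  \[
    \tr(f)=\sh{v_0}\circ\theta_{M,PM^\vee}\circ\sh{1\odot w}\circ\sh{u}
    =\sh{v}\circ\theta_{M,V}\circ\sh{u}.\qedhere
  \]
\end{proof}

\begin{eg}
  Let $M\colon\bbZ\hto R$ be a finitely generated projective right $R$-module,
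  and let $f(m)=\sum_{j=1}^n m_j\lambda_j(m)$ for some $R$-linear maps
  $\lambda_j\colon M\to R$.  Then $f$ has the factorization with $V=R^n$,
  $u(1)=\sum_j m_j\otimes e_j$, and $v(e_j\otimes m)=\lambda_j(m)$.  The lemma
  identifies its trace with the class of $\sum_j\lambda_j(m_j)$, which is the
  Hattori--Stallings trace.
\end{eg}

\section{Properties of trace}
\label{sec:properties}

The next proposition contains the tightening and sliding rules
of~\cite[Propositions~7.1 and~7.2]{ps}, in the form in which we use them.  Each
is proved by choosing convenient factorizations.

\begin{prop}\label{prop:squares}
  Let $A$ and $B$ be right dualizable 1-cells in a bicategory with a shadow.
  \begin{enumerate}
  \item If $(g_0,g_1)\colon x\to x'$ is a map of squares with sides $(A,A)$, then
    \[
      \sh{g_1}\circ\tr(x)=\tr(x')\circ\sh{g_0}.
    \]
  \item For squares $x\colon X_0B\to AX_1$ and $y\colon Y_0A\to BY_1$, we have
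    \[
      \theta_{X_1,Y_1}\circ\tr(x\ast y)=\tr(y\ast x)\circ\theta_{X_0,Y_0}.
    \]
  \end{enumerate}
\end{prop}

\begin{proof}
  For (i), choose factorizations $(V,u,v)$ of $x$ and $(V',u',v')$ of $x'$.  The
  square $(1\odot g_1)\circ x=x'\circ(g_0\odot1)$ has the two factorizations
  $(V,u,g_1\circ v)$ and $(V',u'\circ g_0,v')$.  Computing its trace from each of
  them by Lemma~\ref{lem:fact} gives the two sides of the equation.

  For (ii), choose factorizations $(V,u,v)$ of $x$ and $(W,u',v')$ of $y$.  By
  interchange, $x\ast y$ is the composite
  \[
    X_0Y_0A\xrightarrow{u\odot u'\odot1}AVBWA
    \xrightarrow{1\odot v\odot v'}AX_1Y_1,
  \]
  so it has the factorization $(VBW,u\odot u',v\odot v')$.  Likewise $y\ast x$
  has the factorization $(WAV,u'\odot u,v'\odot v)$.  By Lemma~\ref{lem:fact} and
  naturality of $\theta$,
  \begin{align*}
    \theta_{X_1,Y_1}\circ\tr(x\ast y)
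      &=\sh{v'\odot v}\circ\theta_{VB,WA}\circ\theta_{A,VBW}\circ\sh{u\odot u'},\\
    \tr(y\ast x)\circ\theta_{X_0,Y_0}
      &=\sh{v'\odot v}\circ\theta_{B,WAV}\circ\theta_{AV,BW}\circ\sh{u\odot u'}.
  \end{align*}
  In both lines the two rotations compose to $\theta_{AVB,W}$,
  by~\eqref{eq:shadow}.
\end{proof}

\section{Functoriality of trace}
\label{sec:funct}

A \textbf{lax functor} $F\colon\sB\to\sC$ acts on objects, acts functorially on
hom-categories, and comes with natural 2-cells
$\fc_{X,Y}\colon F(X)F(Y)\to F(XY)$ and 2-cells
$\fii_R\colon U_{F(R)}\to F(U_R)$.  These are associative and unital:
\begin{gather*}
  \fc_{X,YZ}\circ(1\odot\fc_{Y,Z})=\fc_{XY,Z}\circ(\fc_{X,Y}\odot1),\\
  \fc_{U_R,X}\circ(\fii_R\odot1)=\id_{F(X)}=\fc_{X,U_S}\circ(1\odot\fii_S).
\end{gather*}
A lax functor carries a factorization along with it, provided that the first of
the two 2-cells can be lifted through $\fc$.

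\begin{lem}\label{lem:carry}
  Let $(Y,u,v)$ be a factorization of $g\colon QZ\to XP$ in $\sB$.  Suppose that
  $\bar u\colon F(Q)\to F(X)F(Y)$ satisfies $\fc_{X,Y}\circ\bar u=F(u)$, and put
  $\bar v=F(v)\circ\fc_{Y,Z}$.  Then
  \[
    \fc_{X,P}\circ(1\odot\bar v)\circ(\bar u\odot1)=F(g)\circ\fc_{Q,Z}.
  \]
\end{lem}

\begin{proof}
  By naturality and associativity of $\fc$, the left side is
  $F(1\odot v)\circ\fc_{XY,Z}\circ(F(u)\odot1)$.  By naturality again, this is
  $F(1\odot v)\circ F(u\odot1)\circ\fc_{Q,Z}$.
\end{proof}

\begin{defn}\label{def:preserve}
  Let $M\colon R\hto S$ be right dualizable in $\sB$.  We say that $F$
  \textbf{preserves the dual} of $M$ if $\fc_{M,M^\vee}$ and $\fii_S$ are
  invertible.  In that case we set
  \[
    \eta_F=\fc_{M,M^\vee}^{-1}\circ F(\eta)\circ\fii_R,\qquad
    \ep_F=\fii_S^{-1}\circ F(\ep)\circ\fc_{M^\vee,M}.
  \]
\end{defn}

\begin{rmk}
  This is the hypothesis of~\cite[Proposition~8.3]{ps} with one misprint
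  corrected.  The unit constraint is printed there at $R$, whereas the evaluation
  requires the inverse of the one at $S$.  To see that $\fii_R$ would not do, let
  $\sB$ have two objects $R,S$ and terminal hom-categories, and map it to rings
  and bimodules by sending $R$ to $\bbQ$, $S$ to $\bbZ$, and every 1-cell to
  $\bbQ$.  Then $\fii_R$ and every $\fc$ are invertible.  But the image of the
  invertible 1-cell $R\hto S$ is not finitely generated over $\bbZ$, so it has no
  right dual.
\end{rmk}

The symmetric monoidal counterpart of the next lemma is classical;
see~\cite[\S III.1]{lms}.

\begin{lem}\label{lem:dual}
  If $F$ preserves the dual of $M\colon R\hto S$, then $\eta_F$ and $\ep_F$ make
  $F(M^\vee)$ a right dual of $F(M)$, and $\fc_{M,Y}$ is invertible for every
  $Y\colon S\hto T$.
\end{lem}

\begin{proof}
  Define
  \begin{align*}
    e_Y&=F(\ep\odot1)\circ\fc_{M^\vee,MY}\colon F(M^\vee)F(MY)\to F(Y),\\
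    d_Y&=(1\odot e_Y)\circ(\eta_F\odot1)\colon F(MY)\to F(M)F(Y).
  \end{align*}
  The triple $(M^\vee,\eta,\ep\odot1)$ is a factorization of the identity
  $U_R(MY)\to MY$, viewed as a square with sides $(M,MY)$.  Apply
  Lemma~\ref{lem:carry} to it with $\bar u=\fc_{M,M^\vee}^{-1}\circ F(\eta)$, and
  precompose with $\fii_R\odot1$.  The result is $\fc_{M,Y}\circ d_Y=\id$.

  When $Y=U_S$ we have $e_Y=\fii_S\circ\ep_F$, and this equation becomes the
  first triangle identity for $\eta_F$ and $\ep_F$.  Reversing the 1-cells of
  $\sB$ and $\sC$ exchanges the roles of $M$ and $M^\vee$ and leaves $\eta_F$,
  $\ep_F$, and the hypotheses unchanged, so the second triangle identity holds
  too.

  Finally, the axioms for $F$ give
  \[
    e_Y\circ(1\odot\fc_{M,Y})
    =\fc_{U_S,Y}\circ\big((F(\ep)\circ\fc_{M^\vee,M})\odot1\big)
    =\ep_F\odot1.
  \]
  Hence
  $d_Y\circ\fc_{M,Y}=(1\odot\ep_F\odot1)\circ(\eta_F\odot1\odot1)=\id$.
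\end{proof}

Suppose that $F$ preserves the dual of $M$ and that $\sC$ has a shadow.  For
$f\colon QM\to MP$ and $Y\colon S\hto R$, the lemma allows us to define
\begin{align*}
  f_F&=\fc_{M,P}^{-1}\circ F(f)\circ\fc_{Q,M}\colon F(Q)F(M)\to F(M)F(P),\\
  \rho_F&=\sh{\fc_{Y,M}}\circ\theta_{F(M),F(Y)}\circ\sh{\fc_{M,Y}^{-1}}
     \colon\sh{F(MY)}\to\sh{F(YM)}.
\end{align*}
Both theorems will be read off from the following formula.

\begin{prop}\label{prop:formula}
  For any factorization $(Y,u,v)$ of $f$, we have
  \[
    \tr(f_F)=\sh{F(v)}\circ\rho_F\circ\sh{F(u)}.
  \]
\end{prop}

\begin{proof}
  By Lemma~\ref{lem:carry}, the triple
  $\big(F(Y),\ \fc_{M,Y}^{-1}\circ F(u),\ F(v)\circ\fc_{Y,M}\big)$ is a
  factorization of $f_F$.  Now apply Lemma~\ref{lem:fact}(ii).
\end{proof}

\begin{defn}[\cite{ponto}]
  Let $\sB$ and $\sC$ have shadows with values in $\bT$ and $\bT'$.  A
  \textbf{lax shadow functor} is given by a lax functor $F\colon\sB\to\sC$, a
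  functor $\Ft\colon\bT\to\bT'$, and natural maps
  $\phi_X\colon\sh{F(X)}\to\Ft\sh{X}$ satisfying
  \begin{equation}\label{eq:phi}
    \phi_{YX}\circ\sh{\fc_{Y,X}}\circ\theta_{F(X),F(Y)}
    =\Ft(\theta_{X,Y})\circ\phi_{XY}\circ\sh{\fc_{X,Y}}.
  \end{equation}
\end{defn}

\begin{thm}[Functoriality]\label{thm:funct}
  Let $F\colon\sB\to\sC$ be a lax shadow functor that preserves the dual of $M$.
  Then $F(M)$ has right dual $F(M^\vee)$, and for every $f\colon QM\to MP$ we
  have
  \[
    \phi_P\circ\tr(f_F)=\Ft(\tr(f))\circ\phi_Q.
  \]
\end{thm}

\begin{proof}
  The first claim is part of Lemma~\ref{lem:dual}.  Choose a factorization
  $(Y,u,v)$ of $f$, and consider the diagram
  \[\xymatrix@C=3.2pc{
    \sh{F(Q)}\ar[r]^-{\sh{F(u)}}\ar[d]_{\phi} &
    \sh{F(MY)}\ar[r]^-{\rho_F}\ar[d]_{\phi} &
    \sh{F(YM)}\ar[r]^-{\sh{F(v)}}\ar[d]^{\phi} &
    \sh{F(P)}\ar[d]^{\phi}\\
    \Ft\sh{Q}\ar[r]_-{\Ft\sh{u}} &
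    \Ft\sh{MY}\ar[r]_-{\Ft(\theta)} &
    \Ft\sh{YM}\ar[r]_-{\Ft\sh{v}} &
    \Ft\sh{P}.}
  \]
  The outer regions commute by naturality and the middle one by~\eqref{eq:phi}.
  The rows are $\tr(f_F)$ and $\Ft(\tr(f))$, by Proposition~\ref{prop:formula}
  and Lemma~\ref{lem:fact}.
\end{proof}

\section{2-functoriality of trace}
\label{sec:2funct}

In the language of squares, the transformations of~\cite[\S9]{ps} take the
following form.

\begin{defn}
  Let $F,G\colon\sB\to\sC$ be lax functors.  A \textbf{conjunctional
  transformation} $\al\colon F\to G$ assigns a right dualizable 1-cell
  $\al_R\colon F(R)\hto G(R)$ to each object $R$, and a square
  $\al_X\colon F(X)\al_S\to\al_RG(X)$ to each $X\colon R\hto S$, in such a way
  that the following are maps of squares.
  \begin{enumerate}[label=\textup{(T\arabic*)}]
  \item\label{T1} $(F(g),G(g))\colon\al_X\to\al_{X'}$, for each 2-cell
    $g\colon X\to X'$.
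  \item\label{T2} $(\fc,\fc)\colon\al_X\ast\al_Y\to\al_{XY}$, for composable $X$
    and $Y$.
  \item\label{T3} $(\fii,\fii)\colon\id_{\al_R}\to\al_{U_R}$, for each object $R$.
  \end{enumerate}
\end{defn}

If $\sC$ has a shadow, then each $X\colon R\hto R$ gives a map
$\tr(\al_X)\colon\sh{F(X)}\to\sh{G(X)}$.  These maps take over the role of
$\phi$.

\begin{thm}[2-functoriality]\label{thm:2funct}
  Let $\sC$ have a shadow, and let $\al\colon F\to G$ be a conjunctional
  transformation between lax functors $\sB\to\sC$.  Suppose that
  $M\colon R\hto S$ is right dualizable and that both $F$ and $G$ preserve its
  dual.
  \begin{enumerate}
  \item The 2-cell $\al_M$ is invertible.  Its inverse is the mate of
    $\al_{M^\vee}$, namely
    \[
      \beta=(1\odot1\odot\ep_G)\circ(1\odot\al_{M^\vee}\odot1)\circ
      (\eta_F\odot1\odot1)\colon\al_RG(M)\to F(M)\al_S.
    \]
  \item For every $f\colon QM\to MP$ we have
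    \[
      \tr(\al_P)\circ\tr(f_F)=\tr(f_G)\circ\tr(\al_Q).
    \]
  \end{enumerate}
\end{thm}

\begin{proof}
  Part (i) is the usual calculation with mates, as in~\cite{kelly,ps}.  We have
  maps of squares
  \begin{gather*}
    (\eta_F,\eta_G)\colon\ \id_{\al_R}\to\al_{U_R}\to\al_{MM^\vee}
      \to\al_M\ast\al_{M^\vee},\\
    (\ep_F,\ep_G)\colon\ \al_{M^\vee}\ast\al_M\to\al_{M^\vee M}\to\al_{U_S}
      \to\id_{\al_S},
  \end{gather*}
  since each arrow is one of \ref{T1}--\ref{T3} or the inverse of one.  Using
  interchange, then these two maps, and then a triangle identity, we get
  \begin{align*}
    \al_M\circ\beta
      &=(1\odot1\odot\ep_G)\circ
        \Big(\big((\al_M\ast\al_{M^\vee})\circ(\eta_F\odot1)\big)\odot1\Big)\\
      &=(1\odot1\odot\ep_G)\circ(1\odot\eta_G\odot1)=\id,\\
    \beta\circ\al_M
      &=\Big(1\odot\big((1\odot\ep_G)\circ(\al_{M^\vee}\ast\al_M)\big)\Big)
        \circ(\eta_F\odot1\odot1)\\
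      &=(1\odot\ep_F\odot1)\circ(\eta_F\odot1\odot1)=\id.
  \end{align*}

  Part (ii) does not depend on (i).  Choose a factorization $(Y,u,v)$ of $f$.  By
  Proposition~\ref{prop:formula}, the rows of
  \[\xymatrix@C=3.2pc{
    \sh{F(Q)}\ar[r]^-{\sh{F(u)}}\ar[d]_{\tr(\al_Q)} &
    \sh{F(MY)}\ar[r]^-{\rho_F}\ar[d]_{\tr(\al_{MY})} &
    \sh{F(YM)}\ar[r]^-{\sh{F(v)}}\ar[d]^{\tr(\al_{YM})} &
    \sh{F(P)}\ar[d]^{\tr(\al_P)}\\
    \sh{G(Q)}\ar[r]_-{\sh{G(u)}} &
    \sh{G(MY)}\ar[r]_-{\rho_G} &
    \sh{G(YM)}\ar[r]_-{\sh{G(v)}} &
    \sh{G(P)}}
  \]
  are $\tr(f_F)$ and $\tr(f_G)$.  The outer regions commute by \ref{T1} and
  Proposition~\ref{prop:squares}(i).  For the middle one, \ref{T2} and
  Proposition~\ref{prop:squares}(i) give
  \begin{align*}
    \tr(\al_{YM})\circ\rho_F
      &=\sh{\fc_{Y,M}}\circ\tr(\al_Y\ast\al_M)\circ\theta_{F(M),F(Y)}
        \circ\sh{\fc_{M,Y}^{-1}},\\
    \rho_G\circ\tr(\al_{MY})
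      &=\sh{\fc_{Y,M}}\circ\theta_{G(M),G(Y)}\circ\tr(\al_M\ast\al_Y)
        \circ\sh{\fc_{M,Y}^{-1}},
  \end{align*}
  where in both lines $\fc_{M,Y}$ belongs to $F$ and $\fc_{Y,M}$ to $G$.  These
  agree by Proposition~\ref{prop:squares}(ii).
\end{proof}

This is~\cite[Theorem~9.4]{ps} without its assumption that $\fc_{M,P}$ is
invertible for $F$ and $G$.  As in that statement, $F$ and $G$ need not be shadow
functors.

\begin{rmk}
  Suppose that $F$ and $G$ are lax shadow functors, and that $\al$ is a
  \emph{shadow} conjunctional transformation.  This means that it comes with a
  natural transformation $\al_{\mathrm{tr}}\colon\Ft\to\Gt$ such that
  $\al_{\mathrm{tr}}\circ\phi_X=\phi_X\circ\tr(\al_X)$ for every endo-1-cell $X$.
  Then the cube of~\cite[\S9]{ps}, which compares $\tr(f_F)$, $\tr(f_G)$,
  $\Ft(\tr(f))$, and $\Gt(\tr(f))$, commutes.  Two of its faces are this axiom at
  $Q$ and $P$, two are Theorem~\ref{thm:funct}, one is Theorem~\ref{thm:2funct},
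  and the last is naturality of $\al_{\mathrm{tr}}$.
\end{rmk}

\begin{eg}
  On the bicategory of Example~\ref{eg:bimod}, take $F$ to be the identity and
  $G=-\otimes\bbQ$.  Let $\al_R$ be $R\otimes\bbQ$ as an
  $R$-$(R\otimes\bbQ)$-bimodule, and let $\al_X$ be the canonical isomorphism.
  For $X\colon R\hto R$, the square $\al_X$ has a factorization with
  $V=X\otimes\bbQ$, in which $u(x)=1\otimes(x\otimes1)$ and $v$ is the right
  action.  So $\tr(\al_X)$ sends the class of $x$ to the class of $x\otimes1$,
  and Theorem~\ref{thm:2funct} says that Hattori--Stallings traces, twisted or
  not, commute with rationalization.
\end{eg}

\end{document}
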